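# Khovanov homology and finite type invariants of knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Khovanov homology determines no finite type invariant of knots beyond those determined by the Jones polynomial. For knots, and with arbitrary coefficients, this answers the Khovanov half of a question of Melikhov. More precisely, two knots have Jones polynomials congruent modulo $(t-1)^{n+1}$ if and only if they can be changed, without affecting any invariant of type $\le n$, into knots with homotopy equivalent Khovanov complexes. The proof realises trees by commutators of bands. Moving a half twist from one band to another preserves the Khovanov complex, and this forces the legs of the tree to obey the relation of a Clifford algebra.

## 0. Introduction

The Jones polynomial $V_K(t)$ has been developed in two directions. The first is Vassiliev's theory of finite type invariants. Write
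$$\log V_K(e^h)=\sum_{k\ge2}j_k(K)\,h^k .$$
Then $j_k$ is additive under connected sum and has type $\le k$ [BL]. From degree four on, there are finite type invariants that are not functions of the Jones polynomial.

The second direction is Khovanov's categorification [Kh00], which also distinguishes knots with equal Jones polynomials. One might expect these two sources of extra information to overlap. Melikhov asks whether they do, for Khovanov homology and for link Floer homology. The first half of his question is the following.

**Problem 0.1** ([Mel, §1.1]). Can one extract from Khovanov homology a finite type invariant which cannot already be extracted from the Jones polynomial?

For knots the answer is no, even if one uses the whole Khovanov complex $C(K)$ over Bar-Natan's ring (see Section 2.3). Its homotopy type determines reduced and unreduced Khovanov homology with any coefficients, as well as Bar-Natan homology.

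**Theorem 0.2.** *Let $v$ be a knot invariant of type $\le n$ with values in an abelian group. If $v(K)$ depends only on the homotopy type of $C(K)$, then it depends only on $V_K$ modulo $(t-1)^{n+1}$.*

**Corollary 0.3.** *A rational knot invariant of type $\le n$ which is determined by Khovanov homology is a polynomial in $j_2,\dots,j_n$.*

In particular, both conclusions hold for finite type invariants determined by the Jones polynomial. We do not know an earlier proof of this special case either. Links with several components and the Floer half of Melikhov's question are not treated here.

To state the main result, write $K\sim_nK'$ if the two knots agree on all invariants of type $\le n$ with values in all abelian groups. By Goussarov and Habiro this is the same as $C_{n+1}$-equivalence.

**Theorem A.** *For knots $K,K'$ and $n\ge1$ the following are equivalent.*

1. *$V_K\equiv V_{K'}$ modulo $(t-1)^{n+1}$.*
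2. *There are knots $J\sim_nK$ and $J'\sim_nK'$ with $C(J)\simeq C(J')$.*

*Proof of Theorem 0.2 assuming Theorem A.* If $K$ and $K'$ satisfy (1), choose $J$ and $J'$ as in (2). Then $v(K)=v(J)=v(J')=v(K')$. ∎

**The outline.** Section 1 reviews earlier work, states three intermediate results, and deduces Theorem A and Corollary 0.3 from them. Section 2 collects the facts we need about diagrams, braids and the Khovanov complex. Sections 3, 4 and 5 prove the three intermediate results.

**Reader's guide.** Khovanov homology is computed with only in Section 3, and the knots are constructed in Section 4. Section 5 is combinatorial and can be read directly after Section 2.1.

## 1. Intermediate results

### 1.1. Brief overview of background

*Finite type theory.* Knots modulo $\sim_n$ form a finitely generated abelian group $\mathcal G_n$ under connected sum, and the projection $K\mapsto[K]\in\mathcal G_n$ is itself an invariant of type $\le n$; see [Gou] and [Hab, Theorems 6.17 and 6.18]. Trees can be realised by commutators of pure braids [Sta], by claspers [Hab] or by gropes [CT]. We use braids.

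Murakami and Ohtsuki proved an analogue of Corollary 0.3 for invariants determined by the Seifert matrix [MO]. Stoimenow studied the corresponding question for the $Q$-polynomial up to degree nine [Sto].

*Knots with equal Khovanov homology.* Kanenobu's knots with equal Jones polynomials [Kan] arise by transferring twists between two bands. Watson showed that such transfers preserve integral Khovanov homology in a large family of examples [Wat]. The effect of twisting one band was described by Lobb [Lob], Hedden and Watson [HW], and Wang [Wan].

*Relating the two theories.* Crossing changes and the Vassiliev skein relation have been lifted to Khovanov homology by Shirokova [Shi], Ito and Yoshida [IY], and Yoshida [Yos]. Theorem 0.2 shows that no construction can produce a new finite type invariant of knots from the homotopy type of the complex alone.

### 1.2. Moving a half twist between two bands

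A *band* of a knot $K$ is an embedded rectangle meeting $K$ exactly in two opposite sides. *Cutting* the band replaces these sides by the other two.

We fix the handedness of a *half twist* in a band as follows: the $0$-resolution of the new crossing restores the band, and the $1$-resolution cuts it.

**Theorem B.** *Let $B_1,B_2$ be bands of $K$ such that cutting either one gives the two-component unlink. Let $K_i$ be obtained from $K$ by adding a half twist to $B_i$. Then $C(K_1)\simeq C(K_2)$.*

This is a version for complexes of the phenomenon found by Kanenobu and Watson. Its main step adapts Wang's splitting of the skein triangle, which he proves over $\mathbb F_2$.

### 1.3. Trees give relations between symbols

Let $\mathcal P_k$ be the group of Jacobi diagrams of degree $k$ modulo products. An additive invariant $f$ of type $\le k$ has a symbol $W_f$ defined on $\mathcal P_k$.

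Let $E$ be a uni-trivalent graph with labelled legs, and let $\omega$ be a word using each label once. We write $E(\omega)\in\mathcal P_k$ for the diagram obtained by attaching the legs to the line in the order $\omega$, and extend this notation linearly. Put
$$[p,q]=pq-qp,\qquad \{p,q\}=pq+qp .$$
Two legs adjacent to the same trivalent vertex form a *cherry*.

For $k\ge4$, let $\mathcal Q_k$ be the quotient of $\mathcal P_k$ by the relations
$$T\big(\omega_1\,[a,\{p,q\}]\,\omega_2\big)=0,\tag{1.1}$$
where $T$ is a tree of degree $k$ in which the leg $a$ forms a cherry with a leg other than $p$ and $q$. For $k\le3$ put $\mathcal Q_k=\mathcal P_k$.

Relation (1.1) says that an anticommutator of two legs commutes with a third, as it does for vectors in a Clifford algebra.

Call an invariant $f$ *admissible* if $f(K)=f(K')$ whenever $C(K)\simeq C(K')$. Each $j_k$ is admissible.

**Theorem C.** *The symbol of an admissible additive invariant of type $\le k$, with values in any abelian group, factors through $\mathcal Q_k$.*

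### 1.4. The key step: only the Jones symbol survives

**Theorem D.** *For every $k\ge2$ the group $\mathcal Q_k$ is infinite cyclic, and the symbol of $j_k$ is non-zero on it.*

*Proof of Theorem A.* Statement (2) implies (1), because $C(K)$ determines $V_K$ and the class of $V_K$ modulo $(t-1)^{n+1}$ is an invariant of type $\le n$.

For the converse, put
$$\mathcal H_n=\{\,[P]-[P']\;:\;C(P)\simeq C(P')\,\}\subseteq\mathcal G_n .$$
This is a subgroup by the connected sum formula (2.2). We claim that
$$\mathcal H_n=\ker\big((j_2,\dots,j_n)\colon\mathcal G_n\to\mathbb Q^{n-1}\big).\tag{1.2}$$
The inclusion $\subseteq$ is clear. Characters separate the elements of $\mathcal G_n/\mathcal H_n$, so it suffices to show that each homomorphism $f\colon\mathcal G_n\to\mathbb Q/\mathbb Z$ vanishing on $\mathcal H_n$ also vanishes on this kernel.

Such an $f$ is an admissible additive invariant. Suppose it has type $\le k$, where $2\le k\le n$. By Theorems C and D, there is $\lambda_k\in\mathbb Q$ such that $f$ and $\lambda_kj_k \bmod\mathbb Z$ have the same symbol. Their difference is admissible, additive and of type $\le k-1$. An additive invariant of type $\le1$ is zero, so descending induction gives
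$$f=\sum_{k=2}^n\lambda_kj_k \pmod{\mathbb Z}.$$
This proves (1.2).

If (1) holds, then (1.2) gives $[K]-[K']=[P]-[P']$ with $C(P)\simeq C(P')$. Choose a knot $Q$ with $[Q]=[K]-[P]$. Then $J=Q\#P$ and $J'=Q\#P'$ satisfy (2). ∎

### 1.5. Further consequences and examples

*Proof of Corollary 0.3.* A rational invariant $v$ of type $\le n$ is a polynomial in the rational additive invariants of type $\le n$ [BN95, CDM]. It therefore extends to a polynomial function on $\mathcal G_n\otimes\mathbb Q$. If $v$ is admissible, then (2.2) shows that this function is invariant under translation by $\mathcal H_n$, and hence by $\mathcal H_n\otimes\mathbb Q$. Now apply (1.2). ∎

**Corollary 1.1.** *If $K_1,\dots,K_r$ have the same Jones polynomial modulo $(t-1)^{n+1}$, then there are knots $J_i\sim_nK_i$ whose Khovanov complexes are all homotopy equivalent.*

*Proof.* By (1.2), write $[K_i]-[K_1]=[P_i]-[P_i']$ with $C(P_i)\simeq C(P_i')$. Choose $Q$ with $[Q]=[K_1]-\sum_i[P_i']$. Let $J_i$ be the connected sum of $Q$, $P_i$ and all $P_l'$ with $l\ne i$. ∎

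**Example 1.2.** The knots $4_1\#4_1$ and $8_9$ have the same Khovanov homology [Wat], but their Conway coefficients of degree four are $1$ and $-3$. So Khovanov homology does not determine this coefficient. By Theorem 0.2, such a pair exists for every invariant of type $\le n$ that is not a function of $V_K$ modulo $(t-1)^{n+1}$.

## 2. Preliminaries

### 2.1. Diagrams and trees

We work with integer coefficients; see [BN95] and [CDM, Chapter 5]. A Jacobi diagram is a vertex-oriented uni-trivalent graph whose univalent vertices, the *legs*, lie on an oriented line. Every component has a leg. The degree is half the number of vertices, so a tree of degree $k$ has $k+1$ legs. The number of *loops* is the first Betti number of the graph.

Modulo the STU relation, Jacobi diagrams generate the same group as chord diagrams modulo the four-term relation, and they satisfy the AS and IHX relations. In our notation STU reads
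$$E(\omega_1[p,q]\omega_2)=E'(\omega_1z\omega_2),$$
where $E'$ is obtained from $E$ by joining the legs $p,q$ at a new vertex with a new leg $z$.

The group $\mathcal P_k$ is the quotient of the degree $k$ part by diagrams with an isolated chord and by products of two non-empty diagrams. It is finitely generated, and the classical tables give $\mathcal P_1=0$ and $\mathcal P_2\cong\mathcal P_3\cong\mathbb Z$.

The symbol $W_f$ of an additive invariant $f$ of type $\le k$ is its value on singular knots with $k$ double points. It vanishes if and only if $f$ has type $\le k-1$.

The next lemma is standard.

**Lemma 2.1.** *Let $E$ be a connected graph with $\ell\ge1$ loops, and let $z$ be a leg. Then $E(\omega_1z\omega_2)$ is an integer combination of elements $E_1(\omega_1[p,q]\omega_2)$, where $E_1$ is connected and has $\ell-1$ loops. The graphs $E_1$ and their coefficients do not depend on $\omega_1,\omega_2$. In particular, trees generate $\mathcal P_k$.*

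*Proof.* If the vertex adjacent to $z$ lies on a cycle, apply STU there. Otherwise take a shortest path from $z$ to a cycle and apply IHX to its last edge. In both resulting graphs $z$ is closer to a cycle, so we can use induction.

For the last claim, note that exchanging adjacent legs from different components changes a diagram by one with fewer components. A disconnected diagram can be turned into a product by such exchanges. Hence connected diagrams generate $\mathcal P_k$, and the first claim reduces them to trees. ∎

For a connected graph $E$, let $\theta E$ be the result of inserting a bubble, that is, a pair of parallel edges, into one edge. By IHX the class of $\theta E(\omega)$ does not depend on the chosen edge [Vog]. Let $E^z$ be obtained from $E$ by replacing the leg $z$ with a suitably oriented cherry $u,v$. Then STU and AS give
$$\theta E(\omega_1z\omega_2)=E^z(\omega_1[u,v]\omega_2)=2\,E^z(\omega_1uv\omega_2).\tag{2.1}$$

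### 2.2. Pure braids

Let $\gamma_{rs}$ be the standard generators of a pure braid group, and let $I$ be the augmentation ideal of its group ring. We use the following facts [Sta, BN96].

- Elements of $I^m$ are combinations of singular braids with $m$ double points. Their chord diagrams define a multiplicative leading term, which for $\gamma_{rs}-1$ is a single chord between the strands $r$ and $s$.
- If $\beta$ is an iterated commutator of $m$ generators, then $\beta-1\in I^m$. Its leading term is the corresponding iterated commutator of chords. If the generators join one strand to $m$ distinct other strands, this is, by STU and up to sign, the tree describing the bracketing.
- Doubling a strand replaces a leg on it by the sum of its two lifts. Reversing the orientation of a strand multiplies a diagram by $-1$ for each leg on that strand.

### 2.3. The Khovanov complex

Let $A=\mathbb Z[H,X]/(X^2-HX)$, with $H$ and $X$ in degree $-2$. It is a Frobenius algebra over $\mathbb Z[H]$, with
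$$\Delta(1)=X\otimes1+1\otimes X-H\,1\otimes1 .$$
The cube of resolutions of a based link diagram gives a bigraded complex of free $A$-modules, where $X$ acts at the base point. We denote it by $C(K)$, normalised so that the unknot has complex $A$. Setting $H=0$ gives Khovanov's original complex. Maps and homotopies below are $A$-linear.

We use the following standard properties [BN05, Kh03, Kh06].

**(K1)** The homotopy type of $C(K)$ is a knot invariant. Reidemeister moves away from the base point induce homotopy equivalences, and these commute with the action at any other marked point outside the move. Moreover,
$$C(K\#J)\simeq C(K)\otimes_AC(J).\tag{2.2}$$

**(K2)** Up to a shift, the complex of a diagram is the cone of the saddle map between the two resolutions of any one crossing.

**(K3)** A saddle followed by the reverse saddle acts as $X_1+X_2-H$, where $X_1,X_2$ are the actions at points on the two arcs involved. Consequently, sliding a marked point across a crossing changes its action from $Y$ to $H-Y$ up to homotopy. The homotopy is the reverse saddle at that crossing; compare [HN].

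**(K4)** Set $H=1$ and reduce modulo a prime. The homology of a knot then has dimension two and lies in homological degree zero [Lee, MTV].

## 3. Twisting bands

We write $[i]\{j\}$ for the shift raising the homological degree by $i$ and the quantum degree by $j$.

**Lemma 3.1.** *Suppose that cutting a band of $K$ gives the two-component unlink $L$, and let $K'$ be obtained by adding a half twist to that band. Then*
$$C(K)\simeq A'\oplus N,$$
*where $A'$ is a shifted copy of $A$. Up to an overall shift,*
$$C(K')\simeq A'[1]\{2\}\oplus N .$$

*Proof.* Choose diagrams of $K$, $K'$ and $L$ which agree outside a small disc containing the half twist. We suppress overall shifts. By (K2), $C(K')$ is the cone of the saddle map $s\colon C(K)\to C(L)$. Let $s'$ be the reverse saddle.

Mark two points on one edge of the band, one on each side of the disc. Take the first as the base point, and let $Y$ be the action at the second. In $K$ the two points lie on the same arc, so $X=Y$ on $C(K)$. In $L$ they lie on different components. Put $c=X+Y-H$. The saddles commute with $X$ and $Y$, so together with (K3) we get
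$$(X-Y)s=0,\qquad ss'=c.\tag{3.1}$$

Simplify $L$ to a crossingless diagram by Reidemeister moves away from the base point, sliding the second point out of the way when necessary. By (K1) and (K3),
$$C(L)\simeq M:=A[Y]/(Y^2-HY),$$
with $M$ concentrated in one homological degree. Up to homotopy, the second point acts by $Y$ or $H-Y$. Since $Y\mapsto H-Y$ is an automorphism of $M$, we may assume it acts by $Y$. We now replace $C(L)$ by $M$, so that (3.1) holds up to homotopy.

The elements $1,c$ form an $A$-basis of $M$, and
$$(X-Y)c=0,\qquad X-Y=(2X-H)-c .$$
Write $s=s_0+c\,s_1$, where $s_0,s_1\colon C(K)\to A$ are chain maps. The $c$-component of $(X-Y)s$ is $-s_0$. Thus $s_0$ is null-homotopic and $s\simeq c\,s_1$.

Homotopic endomorphisms of $M$ are equal, so the second identity in (3.1) gives $s_1(s'(1))=1$. Hence
$$C(K)=A'\oplus N,\qquad A'=A\cdot s'(1),\quad N=\ker s_1 .$$
The map $c\,s_1$ vanishes on $N$ and takes $A'$ isomorphically onto $Ac$. Its cone is therefore homotopy equivalent to $N\oplus A\cdot1$.

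In the cone, $c$ has the same quantum degree as $s'(1)$ and homological degree one higher. The element $1\in M$ has quantum degree two higher than $c$. So $A\cdot1=A'[1]\{2\}$. ∎

*Proof of Theorem B.* Apply Lemma 3.1 to each band. We obtain
$$A_1'\oplus N_1\simeq C(K)\simeq A_2'\oplus N_2,$$
with inclusions $\iota_r\colon A_r'\to C(K)$ and projections $\pi_r\colon C(K)\to A_r'$.

In each specialisation of (K4), the summand $A_r'$ has dimension two and so accounts for all the homology. Thus both summands lie in homological degree zero, and all four maps specialise to quasi-isomorphisms.

It follows that $\pi_2\iota_1$ and $\pi_1\iota_2$ are multiplications by non-zero homogeneous elements of $A$ of opposite degrees. The ring $A$ vanishes in positive degrees and equals $\mathbb Z$ in degree zero. So $A_1'$ and $A_2'$ have the same shift, and $\pi_2\iota_1$ is an integer. This integer is non-zero modulo every prime, so it is $\pm1$.

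Hence $\pm\iota_1$ is a section of $\pi_2$, which gives
$$N_2\simeq\operatorname{Cone}(\iota_1)\simeq N_1 .$$
By Lemma 3.1, $C(K_1)$ and $C(K_2)$ are homotopy equivalent up to an overall shift. The homological shift is zero by (K4). The quantum shift is zero because the Jones polynomial of every knot satisfies $V(1)=1$ and $V'(1)=0$. ∎

## 4. Trees and commutators of bands

Fix $k\ge4$ and an instance of (1.1). Let $z$ be the leg of $T$ that forms a cherry with $a$. Denote the legs other than $a,z,p,q$ by $z_1,\dots,z_{k-3}$.

Deleting the cherry leaves a tree $T'$ of degree $k-1$ with a new leg $b$. Let $E$ be the disjoint union of $T'$ and a chord with legs $a,w$. By STU, replacing the letter $z$ by $[b,w]$ turns a diagram with graph $T$ into the same element written with graph $E$, up to a sign independent of the order of the legs.

### 4.1. The construction

Take an embedded disc in $S^3$ consisting of three discs $F_0,F_1,F_2$ and two bands, where $B_i$ joins $F_0$ to $F_i$. Orient its boundary, which is an unknot.

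Arrange the following along $\partial F_0$, in the order prescribed by the words in (1.1):

- marked points $z_1,\dots,z_{k-3}$;
- the band $B_1$, at the place of the three letters $a,p,q$;
- the band $B_2$, at the place of $z$.

Mark points $p,q$ on $\partial F_1$, in this order, and a point $w$ on $\partial F_2$. Mark a transverse segment $a$ on $B_1$ and a transverse segment $b$ on $B_2$.

Choose disjoint balls $Z_1$ and $Z_2$ which meet the disc only in small neighbourhoods of marks. The ball $Z_1$ contains $a,w$, and $Z_2$ contains $b,p,q,z_1,\dots,z_{k-3}$. Such balls are obtained by joining the marks by trees in the complement of the disc and thickening. Identify each ball with a cylinder in which the marked arcs are vertical strands and the marked piece of band is a vertical ribbon.

Treating each ribbon as one doubled strand, we insert two pure braids.

- In $Z_1$, insert $\alpha=\gamma_{aw}$.
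- In $Z_2$, insert the iterated commutator $\beta$ of the $k-1$ generators $\gamma_{z_1x}$, where $x$ runs through the other legs of $T'$. The bracketing is given by $T'$ rooted at $z_1$.

Let $K$ be the resulting knot. The bands are carried through the braids, so they are bands of $K$.

Let $K_i$ be obtained from $K$ by adding a half twist to $B_i$ between $Z_i$ and $F_i$. Orient $K_i$ so that it agrees with $K$ along $\partial F_0$.

**Lemma 4.1.** *Cutting either $B_1$ or $B_2$ in $K$ gives the two-component unlink. If one or both braids are omitted from $K_1$ or $K_2$, the result is the unknot.*

*Proof.* Removing the ribbon $a$ makes $\alpha$ trivial. Removing the ribbon $b$ makes $\beta$ trivial, because one entry of the commutator becomes the identity.

Suppose $\alpha$ is trivial. Since $F_2$ misses $Z_2$, the union $B_2\cup F_2$ is then an embedded disc meeting the knot only along its own boundary. We can retract it into $F_0$. This removes the ribbon $b$, and so trivialises $\beta$.

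Similarly, suppose $\beta$ is trivial. Since $F_1$ misses $Z_1$, we can retract $B_1\cup F_1$, which trivialises $\alpha$. Half twists in the bands do not affect either retraction. This proves the second claim.

Cutting $B_1$ amounts to deleting it, which trivialises $\alpha$. The first retraction then leaves the original unlink $\partial F_0\cup\partial F_1$. Cutting $B_2$ similarly leaves $\partial F_0\cup\partial F_2$. ∎

### 4.2. Evaluating the symbol

*Proof of Theorem C.* There is nothing to prove for $k\le3$, so let $k\ge4$. Let $f$ be an admissible additive invariant of type $\le k$. By Lemma 4.1 and Theorem B,
$$f(K_1)=f(K_2).$$

An additive invariant vanishes on the unknot. By the second part of Lemma 4.1, $f(K_i)$ is therefore also the value of $f$ on the combination of knots obtained by inserting $\alpha-1$ and $\beta-1$.

By Section 2.2, this is a combination of singular knots with $1+(k-1)=k$ double points. Its leading term consists of diagrams with graph $E$. It remains to read off the order of the legs and the signs.

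The two edges of a band have opposite orientations, and the knot runs around $\partial F_i$ between passing through them. A leg on a band thus contributes its commutator with the word on $\partial F_i$. With no half twists, the two bands contribute $[a,pq]$ and $[b,w]$, up to an overall sign $\varepsilon$.

The half twist in $B_i$ does not change the orientation of the ribbon inside $Z_i$. It reverses the direction in which $\partial F_i$ is traversed. For $i=1$ this replaces $pq$ by $(-1)^2qp$. For $i=2$ it replaces $w$ by $-w$. All other legs are unaffected. Hence
$$f(K_1)=\varepsilon\,W_f\big(E(\cdots[a,qp]\cdots[b,w]\cdots)\big),$$
$$f(K_2)=-\varepsilon\,W_f\big(E(\cdots[a,pq]\cdots[b,w]\cdots)\big).$$
The two brackets appear in whichever order the bands are attached. Subtracting, and applying STU to $[b,w]$, we find
$$W_f\big(T(\omega_1[a,\{p,q\}]\omega_2)\big)=0 .$$
∎

## 5. Proof of Theorem D

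Throughout Sections 5.1–5.3 we assume $k\ge4$ and compute in $\mathcal Q_k$.

### 5.1. The relation holds for every tree

**Lemma 5.1.** *Relation (1.1) holds for every tree $T$ of degree $k$ and any three legs $a,p,q$.*

*Proof.* Fix $\omega_1,\omega_2$ and put
$$R_a(T)=T(\omega_1[a,\{p,q\}]\omega_2).$$
Define $R_p$ and $R_q$ by permuting $a,p,q$ cyclically in the bracket. Expanding the brackets gives
$$R_a+R_p+R_q=0.\tag{5.1}$$
All three functions respect AS and IHX in $T$.

The paths from $a,p,q$ to their common branch point form three *arms*. Using IHX, we may assume that each of the other $k-2\ge2$ legs is attached directly to an arm.

If the arm of $a$ carries such a leg, then the outermost one forms a cherry with $a$. So $R_a(T)=0$ by the definition of $\mathcal Q_k$. The same holds for $p$ and $q$.

If the arms of both $p$ and $q$ carry legs, then $R_p(T)=R_q(T)=0$, and (5.1) gives $R_a(T)=0$.

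In the remaining case all the other legs lie on one arm, say that of $p$. Apply IHX to the edge of this arm next to the branch point. This moves the innermost leg to the arm of $a$ in one term and to the arm of $q$ in the other. At least one leg stays on the arm of $p$, so both terms are covered by the previous cases. ∎

### 5.2. Away from the prime two

**Lemma 5.2.** *Let $\phi$ be a linear function on words in distinct letters which vanishes on all elements $\omega_1[a,\{p,q\}]\omega_2$. For letters $u,v$ and a word $\xi$, put*
$$\Phi(\xi)=u\xi v-v\xi u .$$
*Then $\phi(\omega_1\Phi(\xi)\omega_2)$ is an integer combination of values of $\phi$ on words in which $u$ and $v$ are adjacent.*

*Proof.* Write $\equiv$ for equality after applying $\phi$, inside any surrounding word. The claim is clear when $\xi$ is empty. For a single letter $x$, the relation $[u,\{x,v\}]\equiv0$ gives
$$\Phi(x)\equiv xvu-uvx .$$
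For a longer word $x\eta$, commuting the anticommutators past the letters of $\eta$ gives
$$\begin{aligned}
\Phi(x\eta)+x\Phi(\eta)&=\{u,x\}\eta v-\{v,x\}\eta u\\
&\equiv\eta\big(\{u,x\}v-\{v,x\}u\big)=\eta\big(\Phi(x)+x[u,v]\big).
\end{aligned}$$
The claim follows by induction on the length. ∎

**Proposition 5.3.** *The $\mathbb Z[\frac12]$-module $\mathcal Q_k\otimes\mathbb Z[\frac12]$ is generated by one element.*

*Proof.* Let $S$ be a tree of degree $m$, where $3\le m\le k$, and set
$$\phi(\omega)=\theta^{k-m}S(\omega).$$
We first check the hypothesis of Lemma 5.2. Given three legs $a,p,q$, there is a fourth leg $z$, because $S$ has $m+1\ge4$ legs. Move the bubbles to $z$ and remove them one at a time using (2.1). This expresses $\phi$ as $2^{k-m}$ times the function associated with a tree of degree $k$, with $z$ replaced by a fixed word. So Lemma 5.1 applies.

Now choose a cherry $u,v$ of $S$. By AS, exchanging $u$ and $v$ changes the sign of $\phi$. Therefore
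$$2\,\phi(\omega_1u\xi v\omega_2)=\phi(\omega_1\Phi(\xi)\omega_2).$$
By Lemma 5.2, every value of $\phi$ is a $\mathbb Z[\frac12]$-combination of values on words in which $u,v$ are adjacent. By (2.1), each of these equals $\pm\frac12\theta^{k-m+1}S'(\omega')$ for a tree $S'$ of degree $m-1$.

Trees of degree $k$ generate $\mathcal Q_k$. Descending from $m=k$ to $m=3$, we are left with $\theta^{k-2}$ applied to the tripod. Reordering the legs of a tripod only changes its sign, so one generator suffices. ∎

### 5.3. At the prime two

**Proposition 5.4.** *The group $\mathcal Q_k/2\mathcal Q_k$ is generated by one element.*

*Proof.* Modulo two we have $\{p,q\}=[p,q]$. Lemma 5.1 therefore gives
$$T(\omega_1[a,[p,q]]\omega_2)=0\tag{5.2}$$
for every tree $T$ of degree $k$.

Consider a connected diagram with exactly two loops. Apply Lemma 2.1 at any leg, and then again at one of the two new legs. The result is a combination of elements of the form (5.2), so the diagram vanishes. By Lemma 2.1, all connected diagrams with at least two loops vanish.

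Next suppose that a connected graph $E$ has a cherry $u,v$. By STU, reordering the legs changes $E(\omega)$ by connected diagrams with one more loop. So we may try to make $u$ and $v$ adjacent.

Since $k\ge4$, the third edge at the cherry leads to another trivalent vertex. Applying IHX to this edge writes $E$ as the difference of a connected graph $E_1$ and the same graph with $u,v$ exchanged. Thus
$$E(\omega_1uv\omega_2)=E_1(\omega_1[u,v]\omega_2),$$
which by STU is again a connected diagram with one more loop. Hence every connected diagram with a cherry is a combination of connected diagrams with more loops.

It follows that trees reduce to diagrams with one loop, and that a one-loop diagram with a cherry vanishes. A connected one-loop graph without a cherry is the wheel, a cycle with $k$ legs attached directly. Different orders of its legs differ by diagrams with two loops, so they give the same element. This element generates. ∎

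### 5.4. The end of the proof

**Lemma 5.5.** *For every $k\ge2$, the invariant $j_k$ is not of type $\le k-1$.*

*Proof.* The Jones polynomial of the torus knot $T(2,2m+1)$ is
$$t^m\,\frac{1+t+t^2-t^{2m+2}}{1+t}.$$
So its invariant $j_k$ is a polynomial in $m$ of degree at most $k$. To find the coefficient of $m^k$, put $t=e^h$, fix $s=mh$, and let $h\to0$. The coefficient is then that of $s^k$ in
$$s+\log\frac{3-e^{2s}}2=s-\sum_{r\ge1}\frac1r\Big(\frac{e^{2s}-1}2\Big)^r .$$
This is strictly negative for $k\ge2$.

Hence the $k$-th finite difference in $m$ is non-zero. That difference is the value of $j_k$ on a singular knot with $k$ double points. ∎

*Proof of Theorem D.* By Theorem C and Lemma 5.5, the symbol of $j_k$ is a non-zero homomorphism $\mathcal Q_k\to\mathbb Q$. For $k=2,3$ we already know that $\mathcal Q_k\cong\mathbb Z$.

For $k\ge4$, the group $\mathcal Q_k$ is finitely generated and has rank at least one. By Propositions 5.3 and 5.4, its reduction modulo every prime is cyclic. So it has rank one and no torsion. ∎
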